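# A short proof that Hilbert–Kunz multiplicities can be irrational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We write down a sextic hypersurface domain whose Hilbert–Kunz multiplicity is $(9+12\log 2)/5$ over every field of positive characteristic. This gives a short, direct proof of Brenner's irrationality theorem. A second, independent computation recovers Brenner's result on three-dimensional quartics, now in every characteristic and with an explicit value.

## 1. Introduction

Let $(R,\mathfrak m)$ be a $d$-dimensional noetherian local ring of characteristic $p$, and let $J$ be an $\mathfrak m$-primary ideal. For $q=p^e$ put $J^{[q]}=(r^q:r\in J)$. Monsky [Mo] proved that
$$e_{HK}(J)=\lim_{q\to\infty}\ell(R/J^{[q]})/q^d$$
exists. One writes $e_{HK}(R)=e_{HK}(\mathfrak m)$. For graded rings, $\mathfrak m$ is the homogeneous maximal ideal.

Brenner's main theorem [Br, Theorem 8.3] says that $e_{HK}(R)$ is irrational for some noetherian local domain $R$. We prove the following stronger statement.

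**Theorem 1.** *Let $k$ be any field of characteristic $p>0$, and let*
$$f=x_0^2y_0^2z_0^2+x_1^2y_1^2z_1^2+(x_0^2+x_0x_1+x_1^2)(y_0^2+y_0y_1+y_1^2)(z_0^2+z_0z_1+z_1^2).$$
*The local ring $R$ of $k[x_0,x_1,y_0,y_1,z_0,z_1]/(f)$ at the origin is a five-dimensional domain, and*
$$e_{HK}(R)=\int_{[-1,1]^3}|ab+bc+ca|\,da\,db\,dc=\frac{9+12\log 2}{5}.$$

This number is irrational. Indeed, it is transcendental by the Hermite–Lindemann theorem.

On the way to his main theorem, Brenner shows that for $p\gg0$ some three-dimensional quartic hypersurface has a module of finite length with irrational Hilbert–Kunz multiplicity [Br, Theorem 7.5]. Our proof of Theorem 1 bypasses this statement, so we recover it separately, with the cyclic module $R/J$ below.

**Theorem 2.** *Let $k$ be algebraically closed of any characteristic $p>0$. Let $A$ be a general $4\times4$ matrix of linear forms in $x_0,\dots,x_3$, and put $R=k[x_0,\dots,x_3]/(\det A)$. Let $J$ be generated by the first row of the adjugate of $A$ and two general cubics. Then $R$ is a domain with an isolated singularity, $R/J$ has finite length, and*
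$$e_{HK}(J)=54+\frac{10\sqrt5}{3}.$$

### Previous proofs

I know of three routes to an irrational Hilbert–Kunz multiplicity.

* **Brenner [Br]** starts from a K3 surface of Picard number two and an automorphism of infinite order, and reduces them modulo large primes. He obtains an irrational limit for local cohomology and converts it to a module of finite length by a theorem of Dao and Smirnov [DS]. Two changes of ring then give a primary ideal and a maximal ideal. The final ring and its multiplicity are not explicit. Vraciu [Vr] proposed an alternative to the middle steps, under a uniform annihilation hypothesis.

* **Das, Landsittel and Pham [DLP]** obtain a primary ideal with transcendental multiplicity over any uncountable algebraically closed field of characteristic $p>2$. They use a projective bundle over an Enriques surface, generalized Hilbert–Kunz multiplicities, Baker's theorem and Vraciu's reduction. The ideal is one unspecified member of a finite list.

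* **Truong [Tr]** proves Monsky's conjecture on the nodal cubic in characteristic $2$, by a recursive analysis of syzygy bundles on its thickenings. This yields an explicit hypersurface of multiplicity $\frac43+\frac5{14\sqrt7}$. With Wüstholz's period theorem, it also yields a seven-dimensional hypersurface over $\mathbb F_2$ of transcendental multiplicity.

### What is new

The simplification comes from Lemma 3. For a form in three pairs of variables, a relabelling of monomials expresses the colength of $\mathfrak m^{[q]}$ itself through the cohomology of line bundles. Theorem 1 therefore needs no syzygy bundles, generalized multiplicities, changes of ring or reduction modulo $p$. It also needs no Picard number, Kodaira vanishing or smoothness. The tools are the cohomology of $\mathbb P^1$, the Künneth formula and Serre duality.

To my knowledge, Theorem 1 gives the first explicit ring with irrational Hilbert–Kunz multiplicity in odd characteristic. No result of the papers above is used in the proofs.

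Several ideas are borrowed. Obtaining irrational limits from the positive cone of a surface is due to Cutkosky [Cu], and Brenner brought it into Hilbert–Kunz theory. The form $ab+bc+ca$, and logarithms arising from its integrals, also occur in [DLP]. The involutions in §2.2 are the classical ones of Wehler surfaces; see [CO]. Section 3 uses the same family of quartics as Brenner, together with a construction of Cayley explained in [FGGL].

## 2. Proof of Theorem 1

Colengths are unchanged by field extension, and irreducibility descends. So we may assume that $k$ is algebraically closed.

Let $Y=\mathbb P^1\times\mathbb P^1\times\mathbb P^1$, and let $X\subset Y$ be the surface $f=0$, of tridegree $\mathbf 2=(2,2,2)$. For $v=(a,b,c)\in\mathbb Z^3$ there is an exact sequence
$$0\to\mathcal O_Y(v-\mathbf 2)\xrightarrow{\ f\ }\mathcal O_Y(v)\to\mathcal O_X(v)\to0.\tag{1}$$
Write $H^*$ for the direct sum of all cohomology groups, and put
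$$h(v)=\dim H^*(X,\mathcal O_X(v)),\qquad Q(v)=ab+bc+ca.$$

### 2.1. The colength as cohomology

**Lemma 3.** $\displaystyle 2\,\ell(R/\mathfrak m^{[q]})=\sum_{-q<a,b,c\le q}h(a,b,c)+O(q^4).$

*Proof.* Let $B=k[s,t]/(s^q,t^q)$. Then $R/\mathfrak m^{[q]}$ is the cokernel of multiplication by $f$ on $B^{\otimes3}$.

The space $H^*(\mathbb P^1,\mathcal O(n))$ has a basis of monomials $s^it^j$ with $i+j=n$. Those with $i,j\ge0$ span $H^0$, and those with $i,j<0$ span $H^1$. Define a $k[s,t]$-linear map
$$\varepsilon:\bigoplus_{n\ge-q-1}H^*(\mathbb P^1,\mathcal O(n))\to B,\qquad s^it^j\mapsto\begin{cases}s^it^j&\text{if } i,j\ge0,\\ s^{i+q}t^{j+q}&\text{if } i,j<0.\end{cases}$$
Consider the subspaces
$$V=\bigoplus_{-q<a\le q}H^*(\mathbb P^1,\mathcal O(a-2)),\qquad W=\bigoplus_{-q<a\le q}H^*(\mathbb P^1,\mathcal O(a)).$$
The map $\varepsilon:V\to B$ is bijective, since $H^0$ supplies the monomials of degree at most $q-2$ and $H^1$ supplies the rest. Similarly, $\varepsilon:W\to B$ is surjective, with kernel spanned by $s^q$ and $t^q$. We obtain a commutative square
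$$\begin{array}{ccc}V^{\otimes3}&\xrightarrow{\ \Phi\ }&W^{\otimes3}\\ \downarrow&&\downarrow\\ B^{\otimes3}&\xrightarrow{\ f\ }&B^{\otimes3}\end{array}$$
in which $\Phi$ is also multiplication by $f$. The left arrow is bijective. The right arrow is surjective, with kernel of dimension $(q^2+2)^3-q^6=O(q^4)$. Hence both $\ker\Phi$ and $\operatorname{coker}\Phi$ have dimension $\ell(R/\mathfrak m^{[q]})+O(q^4)$.

By the Künneth formula, $\Phi$ is the direct sum of the maps
$$f:H^*(Y,\mathcal O_Y(v-\mathbf 2))\to H^*(Y,\mathcal O_Y(v)),\qquad -q<a,b,c\le q.$$
By the long exact sequence of (1), the dimensions of the kernel and cokernel of such a map add up to $h(v)$. ∎

### 2.2. Three involutions

We have $f=\sum_{i=1}^3g_i(x)g_i(y)g_i(z)$, where the $g_i$ are $s^2$, $t^2$ and $s^2+st+t^2$. No two of the $g_i$ have a common zero on $\mathbb P^1$. So for any $x,y\in\mathbb P^1$, at most two of the three products $g_i(x)g_i(y)$ vanish. Since the $g_i$ are linearly independent,
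$$\text{the quadratic form } f(x,y,Z) \text{ in } Z_0,Z_1 \text{ is nonzero for all } x,y\in\mathbb P^1.\tag{2}$$

This implies that $f$ is irreducible. Its factors are trihomogeneous, and by (2) and symmetry each nonconstant factor involves all three pairs of variables. A proper factor would therefore be $l_0z_0+l_1z_1$, with $l_0,l_1$ bilinear in $x,y$. But two bilinear forms have a common zero on $\mathbb P^1\times\mathbb P^1$, contradicting (2). Thus $R$ is a five-dimensional domain and $X$ is integral.

For $(x,y,z)\in X$, factor
$$f(x,y,Z)=(z_1Z_0-z_0Z_1)(z_1'Z_0-z_0'Z_1).$$
Locally on $X$, one of $z_0,z_1$ is a unit. Polynomial division then shows that $z_0',z_1'$ are regular functions, and by (2) they have no common zero. Exchanging the two roots therefore defines an involution $\sigma(x,y,z)=(x,y,z')$ of $X$.

The three coefficients of $f(x,y,Z)$ define a morphism $X\to\mathbb P^2$. They have bidegree $(2,2)$ in $(x,y)$, and they are also bilinear in $(z,z')$. Pulling back $\mathcal O(1)$ in these two ways gives
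$$\mathcal O_X(2,2,0)\cong\mathcal O_X(0,0,1)\otimes\sigma^*\mathcal O_X(0,0,1).$$
So $\sigma^*$ acts on the bundles $\mathcal O_X(v)$ by
$$(a,b,c)\longmapsto(a+2c,\ b+2c,\ -c).\tag{3}$$
This move preserves the dimension of each cohomology group. It also preserves $Q$, and it changes $a+b+c$ by $2c$. By symmetry, there are corresponding moves for the other two coordinates.

### 2.3. Descent

**Lemma 4.** *For all $v=(a,b,c)\in\mathbb Z^3$,*
$$\bigl|\,h(v)-2|Q(v)|\,\bigr|\le2(|a|+|b|+|c|)+2.$$

*Proof.* Write $h^i(v)=\dim H^i(X,\mathcal O_X(v))$. By (1), the Euler characteristic is
$$\chi(v)=(a+1)(b+1)(c+1)-(a-1)(b-1)(c-1)=2Q(v)+2.$$
As an anticanonical divisor in $Y$, the surface $X$ is Gorenstein with trivial dualizing sheaf. Serre duality gives $h^i(v)=h^{2-i}(-v)$.

If $h^0(v)=h^0(-v)=0$, then $h(v)=h^1(v)=|\chi(v)|$ and we are done. Otherwise, replacing $v$ by $-v$ if necessary, we may assume $h^0(v)>0$.

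This assumption forces $a+b+c\ge0$, because the divisor of a nonzero section has degree $4(a+b+c)$ with respect to $\mathcal O_X(1,1,1)$. If a coordinate of $v$ is negative, apply the corresponding move (3). This lowers $a+b+c$ and keeps $h^0>0$, so the process terminates. Since $h$ and $Q$ are unchanged and the coordinate sum has not increased, it suffices to treat $a,b,c\ge0$.

Now $\mathcal O_Y(v)$ has no higher cohomology, so
$$H^i(X,\mathcal O_X(v))\cong H^{i+1}(Y,\mathcal O_Y(v-\mathbf 2))\qquad(i\ge1).$$
If at most one coordinate of $v$ is zero, these groups vanish by the Künneth formula, and $h(v)=\chi(v)=2Q(v)+2$. Otherwise, say $v=(a,0,0)$. Then $Q(v)=0$, and (1) gives $h(v)\le(a+1)+|a-1|\le2a+2$. ∎

### 2.4. The integral

Lemmas 3 and 4 give
$$\ell(R/\mathfrak m^{[q]})=\sum_{-q<a,b,c\le q}|ab+bc+ca|+O(q^4).$$
After division by $q^5$, the sum is a Riemann sum. Hence $e_{HK}(R)=\int_{[-1,1]^3}|Q|$.

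The two octants in which $a,b,c$ have the same sign contribute $3/4$ each. Each of the other six contributes $\int_{[0,1]^3}|r|$, where $r=ab-c(a+b)$. We have $|r|=-r+2\max(r,0)$, and $r>0$ exactly when $c<ab/(a+b)$. Integrating first in $c$ gives
$$\int_{[0,1]^3}|r|=\frac14+\int_0^1\!\!\int_0^1\frac{a^2b^2}{a+b}\,da\,db.$$
By symmetry, and the substitution $b=ta$ on the half $b\le a$, the double integral equals
$$2\int_0^1a^4\,da\int_0^1\frac{t^2}{1+t}\,dt=\frac25\Bigl(\log2-\frac12\Bigr).$$
Therefore
$$e_{HK}(R)=\frac32+6\Bigl(\frac1{20}+\frac25\log2\Bigr)=\frac{9+12\log2}{5}.$$
This proves Theorem 1, and with it Brenner's main theorem. ∎

## 3. Proof of Theorem 2

This section is independent of Section 2. We use the standard facts about a smooth quartic surface $S\subset\mathbb P^3$ with homogeneous coordinate ring $R$:
$$\omega_S\cong\mathcal O_S,\qquad H^0(\mathcal O_S(m))=R_m,\qquad H^1(\mathcal O_S(m))=0,\qquad\chi(\mathcal O_S(D))=\tfrac12D^2+2.$$

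### 3.1. Cayley's construction

Consider the trilinear form $\tau(x,y,z)=z^{\mathsf T}A(x)y$. Fixing $x$, $y$ or $z$ gives three matrices of linear forms. Their determinants define quartic surfaces $S=S_0$, $S_1$ and $S_2$, which we index modulo $3$.

In the $\mathbb P^{15}$ of $4\times4$ matrices, the determinant hypersurface is smooth outside the locus of rank at most $2$, and this locus has codimension $4$. Since $\tau$ is general, Bertini's theorem shows that each $S_i$ is smooth and that its matrix has rank exactly $3$ at every point of $S_i$. In particular, $R$ is a domain with an isolated singularity.

For $x\in S_0$ there are unique points $y\in S_1$ and $z\in S_2$ with $\tau(x,y,\cdot)=0$ and $\tau(x,\cdot,z)=0$. By symmetry, we obtain morphisms $\varphi_{ij}:S_i\to S_j$ for all $i\ne j$, with $\varphi_{ji}=\varphi_{ij}^{-1}$. The adjugate of $A(x)$ has cubic entries, and at each point of $S$ it is a nonzero multiple of $yz^{\mathsf T}$. Hence
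$$\mathcal O_{S_0}(3)\cong\varphi_{01}^*\mathcal O(1)\otimes\varphi_{02}^*\mathcal O(1),$$
and likewise on $S_1$ and $S_2$.

For $n\in\mathbb Z$, let $H_n$ be the pullback to $S$ of the hyperplane class after $n$ steps along the chain of isomorphisms $\cdots\to S_0\to S_1\to S_2\to S_0\to\cdots$. Every $H_n$ is very ample, and
$$H_n^2=4,\qquad H_{n-1}+H_{n+1}=3H_n.\tag{4}$$
Squaring $H_{-1}=3H_0-H_1$ gives $H_0\cdot H_1=6$.

Let $I\subset R$ be generated by the first row of the adjugate. This row is proportional to $y_0z^{\mathsf T}$, so it cuts out the divisor $C=\{y_0=0\}\in|H_1|$, of degree $6$. Since $A$ has constant rank $3$ on $S$, with kernel spanned by $y$, we have an exact sequence of vector bundles
$$0\to\mathcal O_S(-C)(-4)\to\mathcal O_S(-4)^4\xrightarrow{A}\mathcal O_S(-3)^4\to\mathcal O_S(-C)\to0.\tag{5}$$

Fix $q=p^e$, and put $\mathcal L=\mathcal O_S(-qC)$, $\alpha=\frac{3-\sqrt5}2$ and $\beta=\frac{3+\sqrt5}2$. Then
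$$\chi(\mathcal L(m))=2(m^2-3mq+q^2)+2=2(m-\alpha q)(m-\beta q)+2.\tag{6}$$

**Lemma 5.** *The cohomology of $\mathcal L(m)$ is concentrated in degree $2$ if $m<\alpha q$, in degree $1$ if $\alpha q<m<\beta q$, and in degree $0$ if $m>\beta q$.*

*Proof.* Solving (4) gives $H_n=\beta^nE+\alpha^nE'$ for some real classes $E,E'$. As limits of $\beta^{-|n|}H_n$, they are nef and have square zero. Thus $E\cdot E'=2$. The class of $\mathcal L(m)$ is
$$D=(m-\beta q)E+(m-\alpha q)E'.$$
If the coefficients have opposite signs, each of $\pm D$ meets $E$ or $E'$ negatively. Neither is then effective, so $h^0(D)=h^2(D)=0$.

By Serre duality, it remains to treat a class $D\in\mathbb ZH_0+\mathbb ZH_1$ with both coefficients positive. Such a class lies in the cone spanned by some pair $H_n,H_{n+1}$. This pair is a basis of $\mathbb ZH_0+\mathbb ZH_1$ by (4), so $D$ is very ample. Choose a smooth connected curve $Z\in|D|$. The sequence $0\to\mathcal O_S(-D)\to\mathcal O_S\to\mathcal O_Z\to0$ gives $h^0(-D)=h^1(-D)=0$, and so $h^2(D)=h^1(D)=0$. ∎

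### 3.2. Two modules of finite length

Put $G=R/I^{[q]}$ and $\Gamma=\bigoplus_{m\in\mathbb Z}H^0(\mathcal O_{qC}(m))$. There is an exact sequence of graded modules
$$0\to T\to G\to\Gamma\to N\to0,$$
where $T_m=H^0(\mathcal L(m))/(I^{[q]})_m$ and $N_m=H^1(\mathcal L(m))$. By Lemma 5 and (6), $N$ lives in degrees $\alpha q<m<\beta q$, and
$$\ell(N)=2q^3\int_\alpha^\beta(t-\alpha)(\beta-t)\,dt+O(q^2)=\frac{5\sqrt5}3q^3+O(q^2).\tag{7}$$

Pull (5) back by the $e$-th Frobenius and split it into the exact sequences
$$0\to\mathcal L(-4q)\to\mathcal O_S(-4q)^4\to\mathcal K\to0,\qquad0\to\mathcal K\to\mathcal O_S(-3q)^4\to\mathcal L\to0.$$
These give $T_m\cong H^1(\mathcal K(m))$ and exact sequences
$$0\to T_m\to H^2(\mathcal L(m-4q))\to H^2(\mathcal O_S(m-4q))^4\to H^2(\mathcal K(m))\to0,$$
$$0\to N_m\to H^2(\mathcal K(m))\to H^2(\mathcal O_S(m-3q))^4\to H^2(\mathcal L(m))\to0.$$
By Lemma 5, $T$ lives in degrees $\beta q<m<(4+\alpha)q$. Take alternating sums of dimensions and add over $m\ge0$. The sums telescope:
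$$\begin{aligned}\ell(T)-\ell(N)&=\sum_{j=1}^{4q}h^2(\mathcal L(-j))-4\sum_{j=3q+1}^{4q}h^2(\mathcal O_S(-j))\\&=2\sum_{j=1}^{4q}(j^2+3jq+q^2+1)-8\sum_{j=3q+1}^{4q}(j^2+1).\end{aligned}$$
Both terms equal $\frac{296}3q^3+O(q^2)$. Hence
$$\ell(T)=\ell(N)+O(q^2).\tag{8}$$

### 3.3. Cutting by two cubics

Let $u_1,u_2$ be cubics with no common zero on $C$, and let $J=I+(u_1,u_2)$. Then $R/J$ has finite length. Put $\Lambda=k[u_1^q,u_2^q]$, a polynomial ring with generators of degree $3q$. Tensor products and Tor are taken over $\Lambda$, so that $R/J^{[q]}=G\otimes k$.

The degrees of $T$, and those of $N$, lie in an interval of length less than $3q$. So $u_1^q$ and $u_2^q$ annihilate both modules.

The module $\Gamma$ is finite over $\Lambda$, because $G$ and $N$ are. It has depth $2$, being the full module of twisted sections of its sheaf. It is therefore free over $\Lambda$, of rank $\deg(qC)\cdot(3q)^2=54q^3$.

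Put $\bar G=G/T$. The sequence $0\to\bar G\to\Gamma\to N\to0$ gives
$$\operatorname{Tor}_2(\bar G,k)=0,\qquad\operatorname{Tor}_1(\bar G,k)\cong\operatorname{Tor}_2(N,k)\cong N(-6q).$$
The rank of $\bar G$ is the alternating sum of its Betti numbers, so $\ell(\bar G\otimes k)=54q^3+\ell(N)$.

Finally, consider the exact sequence
$$\operatorname{Tor}_1(\bar G,k)\to T\to G\otimes k\to\bar G\otimes k\to0.$$
The first map is zero, since its source lives in degrees above $6q$ and its target in degrees below $5q$. By (7) and (8),
$$\ell(R/J^{[q]})=54q^3+\ell(N)+\ell(T)=\Bigl(54+\frac{10\sqrt5}3\Bigr)q^3+O(q^2).$$
This proves Theorem 2. ∎

**Remark.** The conditions imposed on $A,u_1,u_2$ are open over $\mathbb Z$, and they can also be met over $\mathbb Q$. So a single choice with integer coefficients works for all but finitely many $p$.
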